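\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bN}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mcc}{M\textsuperscript{c}Carthy}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\spa}{span}
\renewcommand{\Re}{\operatorname{Re}}

\title[A multiplier test of size two]{A multiplier test of size two for
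restrictions of the Drury--Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pick matrices of bounded size do not determine the multiplier norm on the
Drury--Arveson space, even up to a constant. We show that $2\times 2$ matrices
do, once the kernel functions are replaced by two test functions, one of which
depends on the multiplier. Let $\cH$ be the restriction of the Drury--Arveson
space, or of a standard weighted Dirichlet space, to an arbitrary subset of the
ball $\bB_d$. We prove that the norm of every multiplier $\varphi$ of $\cH$ is
comparable to the supremum of the norms of $M_\varphi^*$ on the subspaces
spanned by $g_w$ and $\varphi g_w$, where $g_w = (1-\la\cdot,w\ra)^{-3}$ and
$w \in \bB_d$. The constant does not depend on the subset. In particular, the
test applies to the multiplier algebra of every variety in $\bB_d$, and to
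Nevanlinna--Pick problems uniformly in the number of nodes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\cH$ be a reproducing kernel Hilbert space on a set $X$, with kernel
functions $k_x$. A function $\varphi$ on $X$ is a \emph{multiplier} if
$\varphi \cH \subset \cH$. Its \emph{multiplier norm}
$\|\varphi\|_{\Mult(\cH)}$ is the norm of the operator
$M_\varphi f = \varphi f$. Since $M_\varphi^* k_x = \ol{\varphi(x)} k_x$, the
positivity of a Pick matrix is a bound for $M_\varphi^*$ on a span of kernel
functions. Thus the \emph{$n$-point multiplier norm} of Aleman, Hartz, \mcc\
and Richter \cite{AHMR22} is
\begin{equation}\label{eqn:n-point}
  \|\varphi\|_{\Mult(\cH),n}
  = \sup_{x_1,\ldots,x_n \in X}
  \big\| M_\varphi^* \big|_{\spa\{k_{x_1},\ldots,k_{x_n}\}} \big\|.
\end{equation}
They asked when a fixed value of $n$ determines the multiplier norm up to a
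constant.

For $d \in \bN$ and $a>0$, let $\cD_a(\bB_d)$ be the space on the unit ball of
$\mathbb C^d$ with kernel $(1-\la z,w\ra)^{-a}$. The case $a=1$ is the
Drury--Arveson space $H^2_d$, and the cases $0<a<1$ are the standard weighted
Dirichlet spaces. If $a<d$, then no $n$ suffices for $\cD_a(\bB_d)$. This was
shown in \cite{AHMR22} for $a<\frac{d+1}{2}$, and by Hartz, Richter and Shalit
\cite{HRS22} in general. Testing $M_\varphi$ instead of its adjoint on kernel
functions also fails for $H^2_d$ when $d \ge 2$, by a theorem of Fang and Xia
\cite{FX15}.

We consider the restrictions
\[
  \cH = \cD_a(\bB_d)\big|_X, \qquad 0<a\le 1, \quad
  \emptyset \neq X \subset \bB_d,
\]
equipped with the quotient norm. In this range, $\cD_a(\bB_d)$ has the complete
Pick property. Hence $\|\varphi\|_{\Mult(\cH)}$ is the least norm of a
multiplier of $\cD_a(\bB_d)$ that extends $\varphi$; see \cite{AM02}. If $X$ is
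finite, computing this number is the Nevanlinna--Pick problem. If $a=1$ and $X$
is a variety, then $\Mult(\cH)$ is the algebra studied in \cite{DRS15}. Up to
rescaling the kernel, every irreducible complete Pick space whose
Agler--\mcc\ embedding has finite-dimensional target is of this form, with
$a=1$.

For $X = \bB_d$, multipliers can be described through Carleson measures
\cite{ARS08,OF00}. That description rests on an integral formula for the norm,
which is not available for general $X$. To our knowledge, outside the case
$d=a=1$, the only criterion covering all $X$ has been the positivity of Pick
matrices of every size. This leads to the following question.

\begin{quest}\label{quest:main}
Can the norm of $M_\varphi^*$ be tested on subspaces of bounded dimension,
indexed by the points of $\bB_d$, with a constant that does not depend on $X$?
\end{quest}

\subsection{A test of size two}

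For $w \in \bB_d$, let
\[
  g_w(z) = \Big( \frac{1-|w|^2}{1-\la z,w\ra} \Big)^3 .
\]
We regard $g_w$ as an element of $\cH$ by restricting it to $X$; the point $w$
need not belong to $X$. For $\varphi \in \Mult(\cH)$, define
\[
  \tau(\varphi) = \sup_{w \in \bB_d}
  \big\| M_\varphi^* \big|_{\spa\{g_w,\, \varphi g_w\}} \big\|.
\]
Equivalently, $\tau(\varphi)$ is the least number $t \ge 0$ such that for every
$w \in \bB_d$, the $2 \times 2$ matrix
\[
  \big[\, t^2 \la y_j,y_i\ra_{\cH}
  - \la M_\varphi^* y_j, M_\varphi^* y_i\ra_{\cH} \,\big]_{i,j=1}^2,
  \qquad y_1 = g_w, \quad y_2 = \varphi g_w,
\]
is positive semi-definite. With $n$ kernel functions in place of $y_1,y_2$,
these are the Pick matrices behind \eqref{eqn:n-point}. Our main result answers
Question \ref{quest:main}.

\begin{thm}\label{thm:main}
Let $d \in \bN$ and $0<a\le 1$. There is a constant $C$, depending only on $d$
and $a$, with the following property. If $X \subset \bB_d$ is any non-empty set
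and $\cH = \cD_a(\bB_d)|_X$, then
\[
  \tau(\varphi) \le \|\varphi\|_{\Mult(\cH)} \le C \, \tau(\varphi)
  \qquad \text{for all } \varphi \in \Mult(\cH).
\]
\end{thm}

On a finite set, every function is a multiplier. Theorem \ref{thm:main} then
determines the least norm of a solution of any Nevanlinna--Pick problem in
$\cD_a(\bB_d)$, up to a factor that is independent of the nodes, their number
and the target values. On infinite sets, it yields membership criteria after a
regularization. Here is the simplest one.

\begin{cor}\label{cor:ball}
Let $0<a\le1$. A holomorphic function $\varphi$ on $\bB_d$ is a multiplier of
$\cD_a(\bB_d)$ if and only if $\sup_{0<r<1} \tau(\varphi_r) < \infty$, where
$\varphi_r(z) = \varphi(rz)$.
\end{cor}

Corollary \ref{cor:general} gives the corresponding statement for arbitrary
$X$. Corollary \ref{cor:dirichlet} transfers the test to the restrictions of
the classical Dirichlet space. We also record that Pick matrices of bounded
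size fail for many proper subsets of the ball.

\begin{prop}\label{prop:pick}
Suppose that $X$ contains a non-empty locally closed complex submanifold of
$\bB_d$ of dimension greater than $a$. Then there is no $n \in \bN$ for which
$\|\cdot\|_{\Mult(\cH),n}$ is equivalent to the multiplier norm on
$\Mult(\cH)$.
\end{prop}

Theorem \ref{thm:main} has two limitations. Our constant depends on $d$, so the
theorem does not cover all complete Pick spaces. Moreover, the proof assumes in
advance that $\varphi$ is a multiplier, which is why the membership criteria
involve a regularization.

\subsection{Earlier work and the method of proof}

If $d=a=1$, then multipliers of model spaces are related to Hankel operators
\cite{Sarason67}, and Bonsall's theorem \cite{Bonsall84} shows that it suffices
to test $M_\varphi$ on the restrictions of the Szeg\H{o} kernels. For
$X=\bB_d$, the multiplier problem was reduced to a Carleson measure problem by
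Stegenga \cite{Stegenga80} and by Ortega and F\`abrega \cite{OF00}. Testing
conditions for those measures are due to Kerman and Sawyer \cite{KS88},
Arcozzi, Rochberg and Sawyer \cite{ARS08}, Tchoundja \cite{Tchoundja08}, and
Volberg and Wick \cite{VW12}. These two lines of work are the closest
antecedents of Theorem \ref{thm:main}. The vector
$(\varphi-c)g_w$, for a suitable constant $c$, plays the part of the indicator
function of a box in a $T(1)$ theorem.

The difficulty for general $X$ is that the test involves the quotient norm,
whereas Carleson measures are attached to functions on the whole ball. We start
from a maximal vector of $M_\varphi^*$ on a finite span of kernel functions and
cut it off at one level of its Sarason function. We then find a single box in
which the resulting vector has at least as much mass as a norm-preserving
extension of $\varphi$. The extension is needed only to bound the quotient norm
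of the test vector from above. A Cauchy--Schwarz inequality for Sarason
functions completes the proof.

Several tools are adapted from earlier work. The Sarason function of a complete
Pick space comes from \cite{AHMR18}. Analytic cutoffs are a classical device;
see for instance \cite{Bourgain84}. The use of the positivity of the real part
of the Drury--Arveson kernel follows \cite{ARS08}. The covering arguments are
modelled on the theory of non-doubling measures of Nazarov, Treil and Volberg
\cite{NTV98}.

The paper is organized as follows. Section \ref{sec:extremal} constructs the
cut-off maximal vector. Section \ref{sec:local} compares localized norms with
masses of boxes, and Section \ref{sec:energy} contains an energy estimate for
measures. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section
\ref{sec:applications} contains the corollaries and the proof of Proposition
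\ref{prop:pick}. We end with two questions in Section \ref{sec:questions}.

Throughout, $d$ and $a \in (0,1]$ are fixed. We write $\cK = \cD_a(\bB_d)$ and
$k(z,w) = (1-\la z,w\ra)^{-a}$. Norms and inner products of functions without a
subscript are those of $\cK$. The notation $A \lesssim B$ means that
$A \le CB$ for a constant $C$ depending only on $d$ and $a$, and $A \approx B$
means that $A \lesssim B \lesssim A$.

\section{Maximal vectors and the Sarason function}
\label{sec:extremal}

The Taylor coefficients of $1-(1-x)^a$ are non-negative. Hence there are scalar
multiples of monomials $b_1,b_2,\ldots$ with
\begin{equation}\label{eqn:cnp}
  1 - \frac{1}{k(z,w)} = \sum_j b_j(z) \ol{b_j(w)}.
\end{equation}
It follows that $\sum_j M_{b_j} M_{b_j}^* \le I$. For a finite word
$\alpha = (j_1,\ldots,j_m)$, put $b_\alpha = b_{j_1}\cdots b_{j_m}$, and let
$b_\emptyset = 1$. Then
$k(z,w) = \sum_\alpha b_\alpha(z)\ol{b_\alpha(w)}$, so the $b_\alpha$ form a
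Parseval frame of $\cK$.

For a finite set $F \subset \bB_d$, let $\cK_F = \spa\{k_x : x \in F\}$, and
let $\cF$ be the union of these spaces. The elements of $\cF$ are multipliers.
If $\eta = \sum_i c_i k_{x_i} \in \cF$, we write
\[
  M_u^* \eta = \sum_i c_i \ol{u(x_i)} k_{x_i}
\]
for every $u \in \cK$, whether or not $u$ is a multiplier. We set
$V_\eta = M_\eta^* \eta \in \cF$, so that
\[
  \la u, V_\eta \ra = \la u \eta, \eta \ra \qquad (u \in \cK).
\]
In the terminology of \cite{AHMR18}, the function $2V_\eta - \|\eta\|^2$ is the
Sarason function of $\eta$. The following inequality is a variant, for Hankel
operators, of the positivity properties established there.

\begin{lem}\label{lem:sarason}
If $\eta \in \cF$ and $y \in \cK$, then
\[
  \|M_y^* \eta\|^2 + \|y\|^2 \|\eta\|^2 \le 2 \Re \la V_\eta y, y \ra.
\]
\end{lem}

\begin{proof}
Both sides are continuous in $y$, so we may assume that $y \in \cF$. The
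operator $S = \sum_j M_{b_j} \otimes M_{b_j}^*$ on $\cK \otimes \cK$ is the
product of a contractive row and a contractive column. Hence $\|S\| \le 1$, and
for $0<s<1$,
\[
  \Pi = (I-sS)^{-1} + (I-sS^*)^{-1} - I \ge 0.
\]
Let $U$ be the unitary that flips the two tensor factors. Then $USU = S^*$, so
$U$ commutes with $\Pi$. Consequently,
$\la \Pi \zeta, U\zeta\ra \le \la \Pi\zeta,\zeta\ra$ for all $\zeta$. Take
$\zeta = y \otimes \eta$. Expanding the geometric series gives
\begin{align*}
  \la \Pi\zeta, U\zeta \ra
  &= \sum_\alpha s^{|\alpha|} |\la b_\alpha y,\eta\ra|^2
  + \sum_{\alpha \neq \emptyset} s^{|\alpha|} |\la b_\alpha \eta,y\ra|^2
  \ge \sum_\alpha s^{|\alpha|} |\la b_\alpha, M_y^*\eta\ra|^2, \\
  \la \Pi\zeta,\zeta\ra
  &= 2\Re \sum_\alpha s^{|\alpha|} \la V_\eta,b_\alpha\ra \la b_\alpha,V_y\ra
  - \|y\|^2\|\eta\|^2.
\end{align*}
Let $s \to 1$ and use the frame property, together with the identity
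$\la V_\eta,V_y\ra = \la V_\eta y,y\ra$.
\end{proof}

We now cut off a maximal vector at one level of its Sarason function. The level
is called $t$ below, and $\kappa$ measures the mass that remains.

\begin{lem}\label{lem:level}
Let $\Phi \in \Mult(\cK)$, let $F \subset \bB_d$ be finite, and suppose that
$\Lambda = \|M_\Phi^*|_{\cK_F}\| > 0$. Let $n \in \bN$. Then there exist
$t,\kappa>0$, vectors $\xi,p \in \cK_F$ and $q \in \cK$, and a contractive
multiplier $h$ with $\Re h \ge |h|^2 > 0$ on $\bB_d$, such that
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $M_\Phi^* \xi = \Lambda p$;
\item $\|\xi\|^2$, $\|p\|^2$, $\|q\|^2$ and $t\|h\|^2$ are at most $\kappa$;
\item $\|M_u^*\xi\|^2 \le 2t\|u\|^2$ for all $u \in \cK$;
\item $|\la h^n q,p\ra| \gtrsim n^{-3/2}\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A = M_\Phi^*|_{\cK_F}$. Choose unit vectors $\xi_0,p_0 \in \cK_F$ with
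$A\xi_0 = \Lambda p_0$ and $A^*p_0 = \Lambda \xi_0$. If $\psi$ is a polynomial,
then $B = M_\psi^*|_{\cK_F}$ commutes with $A$, and so
\[
  \Lambda \la \psi p_0,p_0\ra = \la p_0, BA\xi_0\ra
  = \la A^*p_0,B\xi_0\ra = \Lambda \la \psi\xi_0,\xi_0\ra .
\]
Therefore $V_{p_0} = V_{\xi_0}$. Denote this function by $V$. Lemma
\ref{lem:sarason} shows that $\Re M_V \ge \frac12$. For $t>0$, it follows that
$\psi_t = (V-t)/(V+t)$ is a contractive multiplier. Put
\[
  h_t = \frac{V}{t+V} = \frac{1+\psi_t}{2}.
\]
Then $h_t$ and $1-h_t$ are contractive multipliers,
$\Re h_t \ge |h_t|^2>0$, and
\begin{equation}\label{eqn:h}
  M_{h_t}^* M_{h_t} \le \Re M_{h_t}, \qquad
  M_{h_t} M_{h_t}^* \le \Re M_{h_t}, \qquad
  (1-h_t)V = t h_t .
\end{equation}

To select $t$, we use the identities
\begin{align*}
  \int_0^\infty h_t \, \frac{dt}{\sqrt t} &= \pi V^{1/2}, \\
  \int_0^\infty h_t^{n+2}(1-h_t) \, \frac{dt}{\sqrt t}
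  &= \frac{\Gamma(\frac32)\Gamma(n+\frac32)}{\Gamma(n+3)} \, V^{1/2}.
\end{align*}
They hold pointwise, being beta integrals. Both integrals converge in
multiplier norm, since $\|h_t\|_{\Mult(\cK)} = O(1/t)$ as $t \to \infty$. The
second integral is thus $c_n$ times the first, where $c_n \approx n^{-3/2}$.
Hence there is $t>0$ such that $h = h_t$ satisfies
\begin{equation}\label{eqn:good-level}
  \Re \la h^{n+2}(1-h)p_0,p_0\ra \ge c_n \Re \la hp_0,p_0\ra .
\end{equation}
Define
\[
  \kappa = \Re\la h,V\ra, \qquad \xi = M_{h(1-h)}^*\xi_0, \qquad
  p = M_{h(1-h)}^*p_0, \qquad q = hp_0 .
\]
Note that $\kappa = \Re\la hp_0,p_0\ra = \Re\la h\xi_0,\xi_0\ra$.

Part (a) is clear, and (d) follows from \eqref{eqn:good-level}. The bounds for
$\xi$, $p$ and $q$ in (b) follow from the two inequalities in \eqref{eqn:h}.
Since $V = th + Vh$, we also have
\[
  \kappa = t\|h\|^2 + \Re\la h,Vh\ra \ge t\|h\|^2 > 0 .
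\]
Finally, let $u \in \cK$ and $y = h(1-h)u$. Then $M_u^*\xi = M_y^*\xi_0$ and
$Vy = th^2u$. So Lemma \ref{lem:sarason} gives
$\|M_u^*\xi\|^2 \le 2t\|h^2u\|\,\|y\| \le 2t\|u\|^2$.
\end{proof}

\section{Local mass estimates}
\label{sec:local}

In this section, we attach measures to functions in $\cK$ and compare the mass
of a box with norms of functions localized by $g_w$. This is where the
dimension enters.

\subsection{Geometry of the ball}

Let $\rho(z,w) = |1-\la z,w\ra|^{1/2}$. This function is at most $\sqrt2$ and
satisfies the triangle inequality \cite[Proposition 5.1.2]{Rudin08}, although
it does not vanish on the diagonal. Let
\[
  \delta(z,w) =
  \begin{cases}
    \big(\Re(1-\la z,w\ra)\big)^{1/2} & \text{if } a=1, \\
    \rho(z,w) & \text{if } a<1.
  \end{cases}
\]
We have $2\Re(1-\la z,w\ra) = (1-|z|^2)+(1-|w|^2)+|z-w|^2$. In both cases, it
follows that
\begin{equation}\label{eqn:delta}
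\begin{gathered}
  |z-w|^2 \le 2\delta(z,w)^2 \le 2\rho(z,w)^2, \qquad
  \delta(x,y)^2 \le 2\delta(x,z)^2+2\delta(y,z)^2, \\
  \Re k(z,w) \approx \delta(z,w)^2 \rho(z,w)^{-2a-2}.
\end{gathered}
\end{equation}

For $x \in \bB_d$ and $r>0$, let $B(x,r) = \{z \in \bB_d : \rho(x,z)<r\}$. We
call these open sets \emph{boxes}. A box may be empty, and $B(x,2) = \bB_d$.
Suppose that $r \le 2$ and $B(x,r) \neq \emptyset$, so that $1-|x|<r^2$. Then
the point $w = w(x,r) = (1-r^2/4)x$ satisfies
\begin{equation}\label{eqn:top}
  1-|w|^2 \approx r^2, \qquad \rho(x,w) \lesssim r, \qquad
  \rho(z,w) \approx r+\rho(z,x) \quad (z \in \bB_d).
\end{equation}
In particular, $|g_w(z)| \approx (r/\rho(z,w))^6$.

The usual proof of Vitali's covering lemma applies to boxes. Every family of
non-empty boxes with $r \le 2$ contains a countable disjoint subfamily
$(B(x_i,r_i))$ such that for each member $B(x,r)$ there is an $i$ with
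\begin{equation}\label{eqn:vitali}
  r \le 2r_i \qquad \text{and} \qquad \rho(x,x_i)<3r_i .
\end{equation}

We also need the bound
\begin{equation}\label{eqn:g-mult}
  \|g_w^s\|_{\Mult(\cK)} \le 2^{3s/a} \qquad (s \ge 0, \ w \in \bB_d).
\end{equation}
Indeed, by \eqref{eqn:cnp}, the function $\beta = 1-1/k_w$ has multiplier norm
at most $\beta_0 = (1-1/k(w,w))^{1/2}<1$. Since
$g_w^s = ((1-\beta_0^2)/(1-\beta))^{3s/a}$, the bound follows from von
Neumann's inequality.

\subsection{The measures}

Write $\|\cdot\|_c$ for the norm of $\cD_c(\bB_d)$. On homogeneous polynomials
of degree $n$, we have $\|f\|_c^2 = \frac{n!}{(c)_n}\|f\|_1^2$, where $(c)_n$
is the rising factorial. Fix $N = d+6$, and let $v$ be the probability measure
on $\bB_d$ whose density is a multiple of $(1-|z|^2)^{a+2N-d-1}$. Then
$\|f\|_{a+2N}^2 = \int |f|^2\,dv$, and
\begin{equation}\label{eqn:volume}
  v(B(x,r)) \lesssim r^{2a+4N}.
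\end{equation}
By the Forelli--Rudin theorem \cite[Theorem 2.10]{Zhu05}, the integral operator
on $L^2(v)$ with kernel
\begin{equation}\label{eqn:FR}
  (\zeta,z) \mapsto \frac{(1-|\zeta|^2)^{-j}}{|1-\la \zeta,z\ra|^{a+2N-j}}
\end{equation}
is bounded whenever $2j<a+2N-d$. We will use this for $j=0$ and $j=6$.

Let $R$ be the radial derivative, and define the differential operators
\[
  L = \frac{(a+N+R)_N}{(a+N)_N}, \qquad L' = \frac{(a+R)_N}{(a)_N}.
\]
Comparing coefficients shows that $\|Lf\|_{a+2N} \approx \|f\| \approx
\|L'f\|_{a+2N}$ and
\begin{equation}\label{eqn:pairing}
  \la u,f\ra = \int Lu \, \ol{L'f} \, dv \qquad (u,f \in \cK).
\end{equation}
Moreover, $K_\zeta := L'k_\zeta = (1-\la\cdot,\zeta\ra)^{-(a+N)}$. Therefore,
\begin{equation}\label{eqn:reproducing}
  L'f(\zeta) = \la f,K_\zeta\ra, \qquad
  f(z) = \int Lf(\zeta) K_\zeta(z) \, dv(\zeta).
\end{equation}
For $f \in \cK$, we define two measures of total mass comparable to $\|f\|^2$
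by
\[
  d\mu_f = |L'f|^2\,dv, \qquad d\sigma_f = |Lf|^2\,dv.
\]
The first lemma is well known \cite{OF00}; we include the short proof.

\begin{lem}\label{lem:carleson}
If $\|\Phi\|_{\Mult(\cK)} \le 1$, then
$\int |u|^2 d\sigma_\Phi \lesssim \|u\|^2$ for all $u \in \cK$.
\end{lem}

\begin{proof}
By the Schur product theorem, $\Phi$ is a contractive multiplier of
$\cD_c(\bB_d)$ for every $c \ge a$. The operator $R$ maps $\cD_c(\bB_d)$
boundedly into $\cD_{c+2}(\bB_d)$. By induction on $j$, the identity
$u R^{j+1}\Phi = R(uR^j\Phi) - (Ru)R^j\Phi$ shows that $R^j\Phi$ multiplies
$\cD_c(\bB_d)$ into $\cD_{c+2j}(\bB_d)$ for all $c \ge a$, with a bound
depending only on $c$ and $j$. Hence $\|u L\Phi\|_{a+2N} \lesssim \|u\|$.
\end{proof}

The next lemma takes the place of the Leibniz rule.

\begin{lem}\label{lem:lagrange}
Let $\chi$ be a zero-free holomorphic function on $\bB_d$. Let
$\ell_0,\ldots,\ell_N$ be the Lagrange basis polynomials for distinct real
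nodes $s_0,\ldots,s_N$, and let $s \in \mathbb R$. If $f$, $\chi^su$ and all
$\chi^{s_j}u$ belong to $\cK$, then
\[
  |\la \chi^su,f\ra| \lesssim \sum_{j=0}^N |\ell_j(s)| \, \|\chi^{s_j}u\|
  \Big( \int |\chi|^{2(s-s_j)} \, d\mu_f \Big)^{1/2}.
\]
\end{lem}

\begin{proof}
At each point of $\bB_d$, the quantity $\chi^{-s}L(\chi^su)$ is a polynomial in
$s$ of degree at most $N$. So
$L(\chi^su) = \sum_j \ell_j(s)\chi^{s-s_j}L(\chi^{s_j}u)$. Now apply
\eqref{eqn:pairing} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Masses of boxes}

The norm of $(\Phi-\Phi(w))g_w$ also depends on the mass of $\sigma_\Phi$ far
away from $w$. This dependence is described by the weight
\[
  W_r(x,\zeta) = \frac{r^{2a+1}\big(\delta(x,\zeta)^2+r^2\big)}
  {\big(r+\rho(x,\zeta)\big)^{2a+3}} .
\]
When $a=1$, the proof of Lemma \ref{lem:energy} below depends on having
$\delta$, and not $\rho$, in the numerator.

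\begin{prop}\label{prop:mass}
Let $B(x,r)$ be a non-empty box with $r \le 2$, let $w = w(x,r)$ and let
$g = g_w$. Then for all $f,\Phi \in \cK$,
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $\|M_g^*f\|^2 \lesssim \int |g| \, d\mu_f$;
\item $\mu_f(B(x,r)) \lesssim \|M_{g^2}^*f\|^2$;
\item $\|(\Phi-\Phi(w))g\|^2 \lesssim \int W_r(x,\zeta)\,d\sigma_\Phi(\zeta)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{lem:lagrange} with $\chi = g$, $s=1$ and $s_j = j/(2N)$.
In view of \eqref{eqn:g-mult} and the bound $|g| \le 8$, we obtain
$|\la gu,f\ra|^2 \lesssim \|u\|^2 \int |g|\,d\mu_f$ for all $u \in \cK$.

(b) Let $f_1 = M_{g^2}^*f$ and $\zeta \in B(x,r)$. Note that $g^{-2}$ is a
polynomial. By \eqref{eqn:reproducing} and \eqref{eqn:pairing},
\[
  L'f(\zeta) = \la f_1, g^{-2}K_\zeta\ra
  = \int L'f_1 \, \ol{L(g^{-2}K_\zeta)} \, dv .
\]
For $0 \le i \le N$, we have
\begin{equation}\label{eqn:derivatives}
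  |R^iK_\zeta(z)| \lesssim \rho(z,\zeta)^{-2(a+N+i)},
\end{equation}
as well as $|R^i(g^{-2})(z)| \lesssim |g(z)|^{-2}\rho(z,w)^{-2i}$. By
\eqref{eqn:top}, $\rho(z,\zeta) \lesssim \rho(z,w)$. Since
$1-|\zeta|^2 \le 2\min(r,\rho(z,\zeta))^2$, we also have
\[
  |g(z)|^{-2} \lesssim \Big(1+\frac{\rho(z,\zeta)}{r}\Big)^{12}
  \lesssim \Big( \frac{\rho(z,\zeta)^2}{1-|\zeta|^2} \Big)^6 .
\]
The Leibniz rule therefore shows that $|L(g^{-2}K_\zeta)(z)|$ is dominated by
the kernel \eqref{eqn:FR} with $j=6$. Hence
$\mu_f(B(x,r)) \lesssim \|L'f_1\|_{a+2N}^2 \approx \|f_1\|^2$.

(c) By \eqref{eqn:reproducing},
\[
  L\big[(\Phi-\Phi(w))g\big](z) = \int J(z,\zeta) L\Phi(\zeta)\,dv(\zeta),
  \qquad J(\cdot,\zeta) = L\big[ g\,(K_\zeta-K_\zeta(w)) \big].
\]
So it suffices to show that the kernel $|J(z,\zeta)|W_r(x,\zeta)^{-1/2}$
defines a uniformly bounded operator on $L^2(v)$. Abbreviate
$s = \rho(\zeta,w)$, $s' = \rho(z,w)$ and $\delta = \delta(\zeta,w)$. We claim
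that
\begin{equation}\label{eqn:J}
  \frac{|J(z,\zeta)|}{W_r(x,\zeta)^{1/2}}
  \lesssim \rho(z,\zeta)^{-2(a+2N)}
  + (s')^{-2N}\Big(\frac r{s'}\Big)^3 \cdot s^{-2(a+N)}\Big(\frac sr\Big)^{a/2}.
\end{equation}
The first term is the kernel \eqref{eqn:FR} with $j=0$. The second is a
function of $z$ times a function of $\zeta$. Since $s,s' \gtrsim r$, a dyadic
decomposition and \eqref{eqn:volume} show that their $L^2(v)$-norms are
$\lesssim r^a$ and $\lesssim r^{-a}$, respectively. Thus \eqref{eqn:J} implies
(c).

To prove \eqref{eqn:J}, we use \eqref{eqn:derivatives} and the estimates
\begin{gather*}
  |R^ig(z)| \lesssim (r/s')^6(s')^{-2i} \quad (0 \le i \le N), \\
  W_r(x,\zeta)^{1/2} \gtrsim \Big(\frac rs\Big)^{a+1/2}\frac{\delta+r}{s}
  \gtrsim \Big(\frac rs\Big)^{5/2}.
\end{gather*}
The second line follows from \eqref{eqn:delta} and \eqref{eqn:top}.

Suppose first that $s \le 4s'$. Then $\rho(z,\zeta) \le 5s'$, and the Leibniz
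rule gives
\[
  |J(z,\zeta)| \lesssim \Big(\frac r{s'}\Big)^6
  \Big( \rho(z,\zeta)^{-2(a+2N)} + (s')^{-2N}s^{-2(a+N)} \Big).
\]
As $W_r(x,\zeta)^{-1/2} \lesssim (s'/r)^{5/2}$, this implies \eqref{eqn:J}.

Suppose next that $s>4s'$. Then $\rho(z,\zeta) \approx s$, and by
\eqref{eqn:delta},
\[
  |\la z-w,\zeta\ra| \le |z-w|\,|\zeta-w| + |\la z-w,w\ra|
  \lesssim s'(\delta+s').
\]
Hence $|K_\zeta(z)-K_\zeta(w)| \lesssim s^{-2(a+N+1)}s'(\delta+s')$. Those
terms of the Leibniz rule in which $K_\zeta$ is differentiated gain at least a
factor $(s'/s)^2$. Consequently,
\[
  |J(z,\zeta)| \lesssim \Big(\frac r{s'}\Big)^6 (s')^{-2N}s^{-2(a+N)}
  \frac{s'(\delta+s')}{s^2}.
\]
Since $s'(\delta+s') \lesssim (s'/r)^2 \, r(\delta+r)$, we obtain
\[
  \frac{|J(z,\zeta)|}{W_r(x,\zeta)^{1/2}} \lesssim
  (s')^{-2N}\Big(\frac r{s'}\Big)^4 s^{-2(a+N)}\Big(\frac sr\Big)^{a-1/2}.
\]
Because $a-\frac12 \le \frac a2$, this proves \eqref{eqn:J}.
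\end{proof}

\section{A comparison principle for energies}
\label{sec:energy}

Let $\mu$ be a finite positive measure on $\bB_d$ such that integration against
$\mu$ is a bounded functional on $\cK$. We denote the representing vector by
$C\mu$, so that $C\mu(z) = \int k(z,\zeta)\,d\mu(\zeta)$. If $\mu$ has compact
support in $\bB_d$, then $C\mu$ exists, and its \emph{energy} is
$\|C\mu\|^2 = \iint \Re k \,d\mu\,d\mu$.

Throughout this section, $\Phi \ne 0$ is a contractive multiplier of $\cK$,
$\sigma = \sigma_\Phi$, and
\[
  m(x,r) = \int W_r(x,\zeta)\,d\sigma(\zeta) > 0.
\]
We show that a measure dominated by $m$ on all boxes has energy controlled by
its mass.

\begin{lem}\label{lem:energy}
Let $\mu$ be a finite positive measure carried by a compact set
$E \subset \bB_d$, and let $\lambda>0$. If
$\mu(B(x,r)) \le \lambda\, m(x,r)$ for all $x \in E$ and $0<r\le2$, then
$\|C\mu\|^2 \lesssim \lambda\,\mu(E)$.
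\end{lem}

\begin{proof}
By Lemma \ref{lem:carleson}, for every Borel set $B$ and every box,
\begin{equation}\label{eqn:sigma}
  \|C(\sigma|_B)\|^2 \lesssim \sigma(B), \qquad
  \sigma(B(x,r)) \lesssim r^{2a}.
\end{equation}
The first bound follows by duality. The second follows by taking $u = k_w$ with
$w = w(x,r)$; it is trivial if $r>2$.

\emph{Step 1: a pointwise estimate.} Define
\[
  e(x,r) = \int \frac{\delta(x,\zeta)^2}{(r+\rho(x,\zeta))^{2a+3}}
  \,d\sigma(\zeta).
\]
Integrating in $r$ first and then using \eqref{eqn:delta} and
\eqref{eqn:sigma}, we find for $r_0>0$ that
\begin{equation}\label{eqn:e}
\begin{split}
  \int_0^{r_0} e(x,r)\,dr
  &\lesssim \int_{B(x,r_0)} \Re k(x,\zeta)\,d\sigma(\zeta)
  + r_0 \int_{\rho(x,\zeta)\ge r_0}
  \frac{d\sigma(\zeta)}{\rho(x,\zeta)^{2a+1}} \\
  &\lesssim \int_{B(x,r_0)} \Re k(x,\zeta)\,d\sigma(\zeta) + 1 .
\end{split}
\end{equation}
Let $\rho(x,y)<r$. Then $r+\rho(x,\zeta) \approx r+\rho(y,\zeta)$ and
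$m(x,r) \approx m(y,r)$. By \eqref{eqn:delta},
\[
  \delta(x,y)^2\big(\delta(x,\zeta)^2+r^2\big)
  \le r^2\big(3\delta(x,\zeta)^2+2\delta(y,\zeta)^2\big).
\]
Multiply by $r^{-2}(r+\rho(x,\zeta))^{-2a-3}$ and integrate against $\sigma$.
This gives
\begin{equation}\label{eqn:split}
  \frac{\delta(x,y)^2}{r^{2a+3}}
  \lesssim \frac{e(x,r)}{m(x,r)} + \frac{e(y,r)}{m(y,r)} .
\end{equation}

\emph{Step 2: decomposition by density.} For $x \in E$ and $0<r\le2$, let
$A(x,r) = \mu(B(x,r))/m(x,r) \le \lambda$. Since
\[
  \Re k(x,y) \approx \int_{\rho(x,y)}^2 \frac{\delta(x,y)^2}{r^{2a+3}}\,dr,
\]
it follows from \eqref{eqn:split} and symmetry that
\begin{equation}\label{eqn:layers}
  \|C\mu\|^2 \lesssim \int_E \int_0^2 e(x,r)A(x,r)\,dr\,d\mu(x)
  = \int_0^\lambda \int_E I_s \,d\mu\,ds,
\end{equation}
where $I_s(x)$ is the integral of $e(x,r)$ over
$\{r \in (0,2] : A(x,r)>s\}$.

\emph{Step 3: covering.} Fix $s \in (0,\lambda)$. Apply the covering lemma to
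the boxes $B(x,r)$ with $x \in E$, $r \le 2$ and $A(x,r)>s$. Let $B(x_i,r_i)$
be the resulting disjoint boxes, and put $B_i = B(x_i,7r_i)$. Since
$W_{r_i}(x_i,\cdot) \gtrsim 1$ on $B_i$,
\begin{equation}\label{eqn:packing}
  \sum_i \sigma(B_i) \lesssim \sum_i m(x_i,r_i)
  \le \frac1s \sum_i \mu(B(x_i,r_i)) \le \frac{\mu(E)}{s}.
\end{equation}
Suppose that $I_s(x)>0$, and let $r_0 = \sup\{r \le 2: A(x,r)>s\}$. Choose
$r>r_0/2$ with $A(x,r)>s$. By \eqref{eqn:vitali}, there is an $i$ with
$r_0 \le 4r_i$ and $\rho(x,x_i)<3r_i$, and hence $B(x,r_0) \subset B_i$. Thus
\eqref{eqn:e} shows that
\[
  I_s \lesssim 1 + \sup_i \Re C(\sigma|_{B_i}) \qquad \text{on } E.
\]
The supremum is finite on $E$. Partition $E$ into Borel sets $E_i$ on which the
$i$-th term is at least half of the supremum. Since $\Re k \ge 0$, we have
$\sum_i \|C(\mu|_{E_i})\|^2 \le \|C\mu\|^2$. So by the Cauchy--Schwarz
inequality, \eqref{eqn:sigma} and \eqref{eqn:packing},
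\begin{align*}
  \int_E I_s\,d\mu
  &\lesssim \mu(E) + \sum_i \Re \la C(\sigma|_{B_i}), C(\mu|_{E_i})\ra \\
  &\lesssim \mu(E) + \Big(\frac{\mu(E)}{s}\Big)^{1/2}\|C\mu\| .
\end{align*}
Inserting this in \eqref{eqn:layers}, we obtain
$\|C\mu\|^2 \lesssim \lambda\mu(E) + (\lambda\mu(E))^{1/2}\|C\mu\|$. As
$\|C\mu\|$ is finite, the lemma follows.
\end{proof}

\section{Proof of the multiplier test}
\label{sec:proof}

We first locate the point $w$ at which the test will be applied.

\begin{prop}\label{prop:point}
Let $\Phi$ be a contractive multiplier of $\cK$, and let $F \subset \bB_d$ be a
finite set with $\|M_\Phi^*|_{\cK_F}\| \ge \frac12$. Then there exist
$w \in \bB_d$, $\eta \in \cK_F$ and $t>0$ such that
$Y := \|M_{\Phi g_w}^*\eta\|$ is positive and
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $\|\eta\| \lesssim Y$;
\item $\sqrt t\,\|(\Phi-\Phi(w))g_w\| \lesssim Y$;
\item $\|M_u^*\eta\| \lesssim \sqrt t\,\|u\|$ for all $u \in \cK$.
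\end{enumerate}
\end{prop}

\begin{proof}
Let $n \ge N$ be an integer to be fixed below, and let $t,\kappa,\xi,p,q,h$ be
given by Lemma \ref{lem:level}. Write $\mu = \mu_p$ and $\nu = \mu_\xi$. Both
measures have total mass $\lesssim \kappa$. Let $m(x,r)$ be as in Section
\ref{sec:energy}.

\emph{Step 1: $\mu$ has substantial mass where $h$ is large.} Let
$E = \{|h|>\frac12\}$. Apply Lemma \ref{lem:lagrange} with $\chi = h$, $s=n$
and $s_j = j$, noting that $|\ell_j(n)| \lesssim n^N$. Together with parts (b)
and (d) of Lemma \ref{lem:level}, this yields
\[
  n^{-3/2}\kappa \lesssim |\la h^nq,p\ra|
  \lesssim n^N\kappa^{1/2}\big(\mu(E)+4^{N-n}\kappa\big)^{1/2}.
\]
The implied constants do not depend on $n$. We may therefore fix $n$, depending
only on $d$ and $a$, so large that $\mu(E) \gtrsim \kappa$.

\emph{Step 2: many points are centres of dense boxes.} For $\varepsilon>0$,
consider the open set
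\[
  \Omega = \{x \in \bB_d : \mu(B(x,r)) > \varepsilon t\, m(x,r)
  \text{ for some } r \in (0,2]\}.
\]
Let $E' \subset E \setminus \Omega$ be compact. We have $\Re h \ge \frac14$ on
$E$, and Lemma \ref{lem:energy} applies to $\mu|_{E'}$ with
$\lambda = \varepsilon t$. Hence
\[
  \tfrac14\mu(E') \le \Re\la h, C(\mu|_{E'})\ra
  \lesssim \|h\| \big(\varepsilon t\,\mu(E')\big)^{1/2}.
\]
Since $t\|h\|^2 \le \kappa$, inner regularity gives
$\mu(E\setminus\Omega) \lesssim \varepsilon\kappa$. By Step 1, we can fix
$\varepsilon$, depending only on $d$ and $a$, so that
$\mu(\Omega) \gtrsim \kappa$.

\emph{Step 3: one of these points also controls $\nu$.} For $Q>0$, let
$\Omega'$ be the set of all $x$ with $\nu(B(x,r)) > Q\,\mu(B(x,3r))$ for some
$r \in (0,2]$. Apply the covering lemma to these boxes. By \eqref{eqn:vitali},
$\Omega'$ is covered by the boxes $B(x_i,3r_i)$, and
\[
  \sum_i \mu(B(x_i,3r_i)) \le \frac1Q \sum_i \nu(B(x_i,r_i))
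  \lesssim \frac\kappa Q.
\]
So for a suitable $Q$, depending only on $d$ and $a$, there is a point
$x \in \Omega\setminus\Omega'$.

\emph{Step 4: choice of the box.} Take $r_0 \in (0,2]$ with
$\mu(B(x,r_0)) > \varepsilon t\,m(x,r_0)$. Choose $r \in [r_0,2]$ such that
$B = B(x,r)$ satisfies
\begin{equation}\label{eqn:regular}
  \mu(B(x,s)) \le 2(s/r)^5\mu(B) \qquad \text{for all } s \ge r_0 .
\end{equation}
This is possible since $B(x,s) = \bB_d$ for $s \ge 2$. The definition of $W_r$
shows that $m(x,r) \le (r/r_0)^5m(x,r_0)$. Hence \eqref{eqn:regular}, with
$s=r_0$, gives
\[
  \mu(B) \gtrsim t\,m(x,r) > 0.
\]
Since $x \notin \Omega'$, the inequality \eqref{eqn:regular} also gives
$\nu(B(x,s)) \lesssim (s/r)^5\mu(B)$ for all $s \ge r$. Let $w = w(x,r)$ and
$g = g_w$. By \eqref{eqn:top},
\[
  \int |g|\,d\nu \lesssim \sum_{j=0}^\infty 2^{-6j}\nu(B(x,2^jr))
  \lesssim \mu(B).
\]
The three parts of Proposition \ref{prop:mass} now combine to
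\[
  \|M_g^*\xi\|^2 + t\|(\Phi-\Phi(w))g\|^2 \lesssim \mu(B)
  \lesssim \|M_{g^2}^*p\|^2 .
\]
Put $\eta = M_g^*\xi$. By Lemma \ref{lem:level}(a), we have
$M_{\Phi g}^*\eta = \Lambda M_{g^2}^*p$ with $\Lambda \ge \frac12$. This shows
that $Y>0$ and proves (a) and (b). Part (c) follows from Lemma
\ref{lem:level}(c) and \eqref{eqn:g-mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality is trivial. For the second, we may assume that
$\|\varphi\|_{\Mult(\cH)} = 1$. We have to show that $\tau := \tau(\varphi)$
satisfies $\tau \gtrsim 1$.

Identify $\cH$ with the closed linear span of $\{k_x : x \in X\}$ in $\cK$, and
let $P$ be the orthogonal projection onto this subspace. Then $f|_X$
corresponds to $Pf$, and $\ker P$ consists of the functions that vanish on $X$.
By the Pick property, $\varphi$ extends to a contractive multiplier $\Phi$ of
$\cK$, and $M_\varphi^* = M_\Phi^*|_{\cH}$. There is a finite set
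$F \subset X$ with $\|M_\Phi^*|_{\cK_F}\| \ge \frac12$. Let $w,\eta,t,Y$ be
given by Proposition \ref{prop:point}, and set
\[
  g = g_w, \qquad c = \Phi(w), \qquad y = P\big((\Phi-c)g\big).
\]
Then $y$ lies in the test space $\spa\{Pg,P(\Phi g)\}$, and
$\sqrt t\,\|y\| \lesssim Y$. Since $F \subset X$, we have
$M_u^*\eta = M_{Pu}^*\eta$ for all $u \in \cK$.

We first show that $|c| \lesssim \tau$. The definition of $\tau$ gives
\[
  \|P(\Phi g)\|^2 = \la Pg, M_\varphi^*P(\Phi g)\ra
  \le \tau\|Pg\|\,\|P(\Phi g)\|,
\]
so $\|P(\Phi g)\| \le \tau\|Pg\|$. If $|c|>2\tau$, then the inequality
$|c|\,\|Pg\| \le \|y\|+\tau\|Pg\|$ implies $\|Pg\| \le 2\|y\|/|c|$. By
Proposition \ref{prop:point}(c),
\[
  Y = \|M_{P(\Phi g)}^*\eta\| \lesssim \sqrt t\,\|P(\Phi g)\|
  \le \frac{2\tau}{|c|}\sqrt t\,\|y\| \lesssim \frac{\tau}{|c|}\,Y .
\]
Hence $|c| \lesssim \tau$ in all cases.

Next, parts (a) and (c) of Proposition \ref{prop:point} show that
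\[
  \|V_\eta\| = \|M_\eta^*\eta\| \lesssim \sqrt t\,\|\eta\|
  \lesssim \sqrt t\,Y.
\]
Since $V_\eta$ is a multiplier, it leaves $\ker P$ invariant. Therefore,
\[
  \la V_\eta y,y\ra = \la V_\eta(\Phi-c)g,y\ra
  = \la gV_\eta,(M_\varphi^*-\ol c)y\ra .
\]
We apply Lemma \ref{lem:sarason}, the bound \eqref{eqn:g-mult} and the
inequality $\|M_\varphi^*y\| \le \tau\|y\|$ to conclude that
\[
  \|M_y^*\eta\|^2 \le 2\|gV_\eta\|\,(\tau+|c|)\,\|y\| \lesssim \tau Y^2 .
\]
Finally, $M_{\Phi g}^*\eta = M_y^*\eta + \ol c\,M_g^*\eta$, and so
\[
  Y \le \|M_y^*\eta\| + |c|\,\|M_g^*\eta\| \lesssim (\sqrt\tau+\tau)\,Y .
\]
As $Y>0$, it follows that $\tau \gtrsim 1$.
\end{proof}

\section{Applications and comparison with Pick matrices}
\label{sec:applications}

\subsection{Membership in the multiplier algebra}

Recall that closed balls of a multiplier algebra are closed under pointwise
convergence.

\begin{proof}[Proof of Corollary \ref{cor:ball}]
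Each $\varphi_r$ is holomorphic near $\ol{\bB_d}$ and hence is a multiplier. If
$\tau(\varphi_r)$ is bounded in $r$, then so is $\|\varphi_r\|_{\Mult(\cK)}$ by
Theorem \ref{thm:main}, and thus $\varphi \in \Mult(\cK)$. Conversely,
$\varphi_r$ is an average of rotations of $\varphi$. So
$\tau(\varphi_r) \le \|\varphi_r\|_{\Mult(\cK)} \le \|\varphi\|_{\Mult(\cK)}$.
\end{proof}

For general $X$, dilations are not available, and we use the Smirnov
factorization instead. By \cite[Theorem 1.1]{AHMR18}, every function in $\cK$
has the form $\psi_1/(1-\psi_2)$, where $\psi_1$ is a multiplier and $\psi_2$
is a contractive multiplier with $\psi_2(0)=0$. By restriction, every
$\varphi \in \cH = \cK|_X$ has such a representation. Note also that
$\Mult(\cH) \subset \cH$.

\begin{cor}\label{cor:general}
Let $\varphi = \psi_1/(1-\psi_2) \in \cH$ be as above. Then
$\varphi \in \Mult(\cH)$ if and only if
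\[
  \sup_{0<r<1} \tau\Big( \frac{\psi_1}{1-r\psi_2} \Big) < \infty .
\]
In this case, the supremum is comparable to $\|\varphi\|_{\Mult(\cH)}$.
\end{cor}

\begin{proof}
The functions $\psi_1/(1-r\psi_2)$ are multipliers that converge pointwise to
$\varphi$. They are the products of $\varphi$ with $(1-\psi_2)/(1-r\psi_2)$,
which has multiplier norm at most $2$ by von Neumann's inequality. The result
now follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{The Dirichlet space}

Let $\cD$ be the classical Dirichlet space on $\bD$, with kernel
$\frac{1}{z\ol w}\log\frac{1}{1-z\ol w}$; it has the Pick property
\cite{AM02}. Let $\theta(z) = 3^{3/2}z_1z_2z_3$, which maps $\bB_3$ onto $\bD$.
By \cite[Section 7]{AHMR22}, a holomorphic function $\Phi$ on $\bD$ is a
multiplier of $\cD$ if and only if $\Phi\circ\theta$ is a multiplier of
$H^2_3$, and the two multiplier norms are comparable.

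\begin{cor}\label{cor:dirichlet}
Let $\emptyset \ne X \subset \bD$ and $\varphi \in \Mult(\cD|_X)$. Then
$\varphi\circ\theta$ is a multiplier of $H^2_3|_{\theta^{-1}(X)}$, and
$\|\varphi\|_{\Mult(\cD|_X)}$ is comparable to $\tau(\varphi\circ\theta)$ with
absolute constants.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to compare the multiplier norms of
$\varphi$ and $\varphi\circ\theta$. If $\Phi \in \Mult(\cD)$ extends $\varphi$,
then $\Phi\circ\theta$ extends $\varphi\circ\theta$. Conversely, let
$\Psi \in \Mult(H^2_3)$ extend $\varphi\circ\theta$. Average $\Psi$ over the
diagonal unitaries of determinant one. These preserve $\theta$, so the average
is again an extension, and its multiplier norm is no larger. It is a power
series in $z_1z_2z_3$, and hence equals $\Phi\circ\theta$ for an extension
$\Phi$ of $\varphi$. The Pick property of both spaces finishes the proof.
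\end{proof}

\subsection{Pick matrices of bounded size}

We use the result of \cite{HRS22} that for each $n$, the $n$-point multiplier
norm of a multiplier of $\cK$ is at most a constant times its supremum norm on
$\bB_d$.

\begin{proof}[Proof of Proposition \ref{prop:pick}]
Automorphisms of $\bB_d$ preserve the multiplier norm and the $n$-point norms.
So we may assume that the submanifold contains $0$. Let $e>a$ be its dimension,
and let $j \ge 2$. The derivatives at $0$ of order at most $j$ along the
submanifold span a space of functionals on $\cK$ of dimension
$D = \binom{j+e}{e}$. These functionals annihilate $\ker P$ and depend only on
Taylor coefficients of degree at most $j$. Hence they are represented by
polynomials of degree at most $j$ that belong to the range of $P$. Let
$f_1,\ldots,f_D$ be an orthonormal basis of this space of polynomials. Then
\[
  \sum_{i=1}^D |f_i(z)|^2 \le \sum_{l=0}^j \frac{(a)_l}{l!} \lesssim j^a
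  \qquad (z \in \ol{\bB_d}).
\]
By Bernstein's inequality, there is a set of $O(j^{2d})$ points in
$\ol{\bB_d}$ on which every polynomial of degree at most $j$ attains at least
half of its supremum norm. Hoeffding's inequality and a union bound therefore
yield signs for which $f = \sum_i \pm f_i$ satisfies
$\|f\|_\infty \lesssim (j^a\log j)^{1/2}$. On the other hand,
$\|1\|_{\cH} \le 1$ and $f = Pf$, so
\[
  \|f|_X\|_{\Mult(\cH)} \ge \|f\| = D^{1/2} \gtrsim j^{e/2}.
\]
Since $\|f|_X\|_{\Mult(\cH),n} \le \|f\|_{\Mult(\cK),n}$, the result follows by
letting $j \to \infty$.
\end{proof}

\section{Questions}
\label{sec:questions}

\subsection{Dependence on the dimension}

For $a=1$, the dimension plays no role in Section \ref{sec:extremal}, and it
affects Section \ref{sec:energy} only through Lemma \ref{lem:carleson}. It
enters the argument through the measures of Section \ref{sec:local}.

\begin{quest}
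For $a=1$, can the constant in Theorem \ref{thm:main} be chosen independently
of $d$?
\end{quest}

In view of the universality of the Drury--Arveson space \cite{AM02}, this is
the natural first step towards a test of size two for every complete Pick
space.

\subsection{Removing the regularization}

For $\varphi \in \cH$, the operator $M_\varphi$ is densely defined, and
$\varphi g_w \in \cH$. Thus $\tau(\varphi)$ makes sense, if we set it equal to
infinity whenever a test vector lies outside the domain of $M_\varphi^*$.

\begin{quest}
Does $\tau(\varphi)<\infty$ imply that $\varphi$ is a multiplier?
\end{quest}

Our proof does not decide this, because it uses a multiplier extension of
$\varphi$ to bound the norms of the test vectors.

\end{document}
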